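\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}

\newcommand{\renc}{R_{\mathrm{ENC}}}
\newcommand{\rboth}{R_{\mathrm{BOTH}}}
\newcommand{\lenc}{L_{\mathrm{ENC}}}
\newcommand{\lboth}{L_{\mathrm{BOTH}}}
\newcommand{\dmin}{D_{\min}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A Simple Proof That Distortion Side Information\\
Is Needed Only At The Encoder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinian, Wornell and Zamir showed that a decoder loses nothing by not
knowing side information that affects only the distortion measure.  This
holds exactly for uniform sources on groups, and at high resolution for
smooth sources.  We give elementary proofs of both statements.  The first
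follows by counting the volume of a distortion ball.  The second follows from
Jensen's inequality and dominated convergence, applied to a codebook drawn
essentially from the source density.  It needs no maximum-entropy problem, no
tightness theorem for the Shannon lower bound, and no continuity of
differential entropy.  The high-resolution proof covers the original
conditions whenever the side information has finite entropy, and weighted
powers of a norm for arbitrary side information.  We show by example that
some such restriction is necessary.
\end{abstract}

\section{Introduction}

A compression system often learns how much each sample matters only after its
decoder has been fixed.  The encoder can adapt to this knowledge, but the
codebook cannot.  The basic question is how much rate is lost by making one
codebook serve many distortion measures.

Martinian, Wornell and Zamir \cite{mwz04} model this with side information $Q$
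that is independent of the source $X$ and selects a difference distortion
measure.  They compare the rate $\renc(D)$ needed when only the encoder sees
$Q$ with the rate $\rboth(D)$ needed when the decoder sees it too.  Their main
result is that the two rates agree for a uniform source on a group
\cite[Theorem~1]{mwz04}, and agree in the high-resolution limit for a smooth
source \cite[Theorem~2]{mwz04}.

The arguments sketched there, and developed in \cite{mwz08}, find the noise
$Z$ of largest conditional entropy, derive a conditional Shannon lower bound,
and approach it with an additive test channel.  General groups are handled by
a separate symmetry and convexity argument.  At high resolution the hard step
is to show that $h(X+Z)\to h(X)$.  Linder and Zamir \cite{lz94} obtain this
from the lower semicontinuity of relative entropy, using an auxiliary
distortion measure to control the tails of $X+Z$.  For powers of a norm, Koch
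\cite{koch16} replaces the auxiliary measure by a continuity lemma for the
entropy of the integer part.

In this paper we avoid that step.  Measured against a reference density $r$,
the additive channel costs $E[-\ln r(x-Z)]$ at the source value $x$, so rare
large values of $Z$ must be controlled.  If we instead fix $r$ as the codebook
distribution and let the encoder choose the best channel, the cost is
$-\ln E[r(x-Z)]$.  The average is now inside the logarithm, so large values of
$Z$ can be discarded.  What remains is the fact that convolution with an
approximate identity converges in $L^1$.  For groups we need no information
measures at all.

The tools are classical.  The covering and random coding bounds we use for
groups appear in one-shot form in \cite{kv12}.  The dual form of the
rate-distortion function is found in \cite{berger71,blahut72,csiszar74}, and
its connection with deconvolution is discussed in \cite{yenm23}.  Closest in
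spirit is the work of Kontoyiannis and Zamir \cite{kz06} on mismatched
codebooks.  They note that at small squared error, mismatch costs about the
relative entropy between the source and codebook distributions.  From Koch
\cite{koch16} we take the hypothesis $H(\fl X)<\infty$ and the use of a
piecewise constant reference density.  Codebooks that serve many distortion
measures are also studied in \cite{mw21,merhav22} and, for Gaussian sources
and quadratic forms, in \cite{hop26}.

Section~\ref{sec:examples} shows the two arguments in special cases.
Section~\ref{sec:model} sets up the problem and its dual form.
Section~\ref{sec:main} states the results, including the counterexample that
limits them.  All proofs are in Appendix~\ref{app:proofs}.

\section{Examples}
\label{sec:examples}

\subsection{Discrete Uniform Source}

Take $n$ uniform symbols from an alphabet of size $A$, and let the side
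information mark $k$ of them that must be reproduced exactly.  A decoder that
knows the marks needs $A^k$ codewords.  A uniformly random word matches the
marked symbols with probability $A^{-k}$, wherever the marks are.  So a list
of $nA^k$ random words, drawn without reference to the marks, fails with
probability at most $e^{-n}$.  The extra rate is $(\ln n)/n$.  All that
matters here is that the volume of a distortion ball does not depend on its
center.

\subsection{Gaussian Source}

Let $X\sim N(0,1)$, let the distortion be $q(x-y)^2$, and judge a scheme by
its cost $R+sD$.  High resolution corresponds to large $s$.  Use the codebook
distribution $N(0,1)$ for every $q$.  By the formula in
Section~\ref{sec:model}, its cost at $q$ is
\[
\tfrac12\ln(1+2sq)+\frac{sq}{1+2sq}.
\]
Jensen's inequality shows that tuning the codebook to $q$ saves at most the
relative entropy of $N(0,1)$ with respect to $N(0,1+1/(2sq))$.  For each $q>0$
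this tends to zero as $s\to\infty$.  The saving is also always below one nat:
the relative entropy is below one if $sq\ge1/2$, and the cost itself is below
one otherwise.  By dominated convergence the average saving tends to zero, for
any distribution of $Q$.  The general proof has the same two steps.

\section{Problem Model}
\label{sec:model}

Logarithms are natural, $\ln^+=\max\{\ln,0\}$, and $\KL$ denotes relative
entropy.  Alphabets are standard Borel spaces.  The source $X^n$ and the side
information $Q^n$ are independent i.i.d.\ sequences.  Source and
reconstruction take values in a compact group or in $\mathbb R^m$, and we
write $x-y$ for the group difference, commutative or not.  The distortion is
\[
d(x^n,y^n,q^n)=\frac1n\sum_{i=1}^n\rho_{q_i}(x_i-y_i),
\]
where $\rho_q(z)\in[0,\infty)$ is measurable in $(q,z)$.

The functions $\renc(D)$ and $\rboth(D)$ are the infimal rates at which the
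probability of distortion above $D$ can be made to vanish, when $Q^n$ is given
to the encoder only or to both ends.  Clearly $\rboth\le\renc$.  For groups we
argue directly from this definition.  On $\mathbb R^m$ we work, as
\cite{mwz04} does, with the expressions given by the classical coding theorems
\cite{berger71,gray73}:
\begin{equation}
\label{eq:rd}
\renc(D)=\inf I(X,Q;Y),\qquad \rboth(D)=\inf I(X;Y|Q).
\end{equation}
Both infima are over test channels from $(X,Q)$ to $Y$ with
$E[\rho_Q(X-Y)]\le D$, and both functions are convex and nonincreasing.  We
put $\dmin=\inf\{D:\rboth(D)<\infty\}$ and assume that it is finite.

For $s>0$ let $\lenc(s)=\inf_D[\renc(D)+sD]$, and define $\lboth(s)$ in the
same way.  For a probability measure $\nu$, thought of as a codebook
distribution, put
\[
k_{q,s}=e^{-s\rho_q},\qquad
(k_{q,s}*\nu)(x)=\int k_{q,s}(x-y)\,\nu(dy),\qquad
F_{q,s}(\nu)=-E\ln(k_{q,s}*\nu)(X).
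\]
Note that $F_{q,s}(\nu)\in[0,\infty]$.  We use two standard facts, and prove
both for completeness.  The first says that the decoder's knowledge only
decides whether $\nu$ may depend on $q$.

\begin{prop}
\label{prop:dual}
For every $s>0$,
\[
\lenc(s)=\inf_{\nu}E[F_{Q,s}(\nu)],\qquad
\lboth(s)=\inf_{(\nu_q)}E[F_{Q,s}(\nu_Q)],
\]
where $(\nu_q)$ ranges over measurable families of probability measures.
\end{prop}

The second converts a gap in cost into a gap in rate.

\begin{prop}
\label{prop:slope}
Let $t>0$ and $\eta\ge0$.  If $\lenc(s)\le\lboth(s)+\eta$ for all $s\ge t$,
then for all $D>\dmin$,
\[
\renc(D)\le\rboth(D)+\eta+t(D-\dmin).
\]
\end{prop}

\section{Main Results}
\label{sec:main}

\subsection{Rate-Distortion Trade-Offs}

Our first theorem is \cite[Theorem~1]{mwz04}, with a bound at every block
length.  It applies equally to finite, continuous and mixed groups.

\begin{thrm}
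\label{th:group}
Let $X$ be uniform on a compact group.  Suppose a code of length $n$ with $M$
indices and side information at both ends exceeds distortion $D$ with
probability $\epsilon$.  Then some code with $nM$ indices and side information
only at the encoder exceeds $D$ with probability at most $\epsilon+e^{-n}$.
Hence $\renc(D)=\rboth(D)$ for every $D$.
\end{thrm}

Now consider sources on $\mathbb R^m$.  Let $B=[-1,1]^m$, and let $\fl x$ be
the coordinatewise integer part.  When $k_{q,s}$ is integrable, let
$g_{q,s}=k_{q,s}/\int k_{q,s}$.  Call $\rho_q$ \emph{concentrating} if
$g_{q,s}$ exists for all large $s$ and converges weakly to the point mass at
$0$ as $s\to\infty$.

\begin{thrm}
\label{th:hires}
Let $X$ have a density, with $h(X)$ and $H(\fl X)$ finite, and let each
$\rho_q$ be concentrating or constant.  Assume one of the following.
\begin{itemize}
\item[(a)] $Q$ is discrete and $H(Q)<\infty$.
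\item[(b)] There is a function $c\ge0$ with $E[c(Q)]<\infty$ such that, for
all large $s$,
\[
\int_{a+B}k_{q,s}\le e^{c(q)}\int_Bk_{q,s}
\qquad\text{for all $q$ and all $a\in\mathbb R^m$.}
\]
\end{itemize}
Then $\renc(D)-\rboth(D)\to0$ as $D\downarrow\dmin$.
\end{thrm}

The hypothesis of \cite[Theorem~2]{mwz04} is that the conditions of
\cite[Theorem~1]{lz94} hold for each $\rho=\rho_q$ (see also
\cite[Section~II]{koch16}).  These conditions are as follows.
\begin{itemize}
\item[(L1)] $X$ has a density and $h(X)$ is finite.
\item[(L2)] For each $D>0$ exactly one density of the form $ae^{-s\rho}$ gives
$\rho$ the mean $D$, and $a,s$ are continuous in $D$.  A vector $Z_D$ with
this density tends to $0$ in distribution as $D\to0$.
\item[(L3)] Some auxiliary function $\delta\ge0$ also satisfies (L2), has
$0<E[\delta(X)]<\infty$, and has $E[\delta(X+Z_D)]\to E[\delta(X)]$ as
$D\to0$, where $Z_D$ is independent of $X$.
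\end{itemize}
The proof of Theorem~\ref{th:hires} does not use them.  They are only a
sufficient condition for its hypotheses, as is the explicit family given in
\cite{mwz04}.

\begin{corol}
\label{cor:original}
We have $\renc(D)-\rboth(D)\to0$ as $D\downarrow\dmin$ in each of these cases.
\begin{itemize}
\item[(i)] (L1)--(L3) hold for each $q$, and $H(Q)<\infty$.  This includes
every finite alphabet.
\item[(ii)] (L1)--(L3) hold for each $q$, the distribution of $Q$ is
arbitrary, and $\inf_q\int_Bg_{q,s}\ge1/2$ for all large $s$.
\item[(iii)] $\rho_q(z)=\alpha_q+\beta_q\|z\|^{\gamma_q}$ with
$\alpha_q,\beta_q,\gamma_q\ge0$, the distribution of $Q$ is arbitrary,
(L1) holds, and $E\|X\|^{\gamma_q}<\infty$ for each $q$.
\end{itemize}
\end{corol}

\subsection{The Penalty for Lack of Decoder Knowledge}

The statement in \cite{mwz04} places no restriction on $Q$ and does not link
the conditions at different values of $q$.  Read literally in that generality,
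it is false.

\begin{thrm}
\label{th:counter}
Let $Q$ have any distribution on $\{1,2,\dots\}$ with $H(Q)=\infty$, and let
$X$ be uniform on $[0,1]$.  There are continuous even functions $\rho_q$, each
vanishing only at $0$ and satisfying (L1)--(L3), such that
$\rboth(D)<\infty$ and $\renc(D)=\infty$ for every $D>0$.
\end{thrm}

Thus for discrete side information, the conditions of \cite{mwz04} guarantee
the conclusion exactly when $H(Q)<\infty$, and
Corollary~\ref{cor:original}(i) cannot be extended.  In the example each
$\rho_q$ has a second, distant valley.  A reconstruction in that valley is
cheap for an informed decoder, but it reveals $q$.  Condition (b) limits the
weight of such valleys.

\appendix
\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{th:group}]
If $x^n$ or $y^n$ is uniform and the other is fixed, then $x^n-y^n$ is
uniform.  So in both cases the probability that $d(x^n,y^n,q^n)\le D$ is the
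same number $V=V(q^n)$.  Put $a=\min\{1,MV\}$.  Given $q^n$, the informed
decoder has at most $M$ outputs, so the union bound gives
$1-\epsilon\le E[a]$.

Draw $nM$ independent uniform codewords, and let the encoder send the index of
one within distortion $D$ if there is one.  Given $(x^n,q^n)$, it fails with
probability
\[
(1-V)^{nM}\le e^{-na}\le 1-a+e^{-n},
\]
by convexity of $a\mapsto e^{-na}$ on $[0,1]$.  The average failure
probability is at most $\epsilon+e^{-n}$, and some codebook does at least as
well as the average.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
For a test channel $W$, the information $I(X;Y|Q)$ is the minimum of
$E\,\KL(W(\cdot|X,Q)\|\nu_Q)$ over families $(\nu_q)$, and $I(X,Q;Y)$ is the
minimum over constant families.  Add $sE[\rho_Q(X-Y)]$ and minimize over $W$
first.  For fixed $x,q$ and $\nu$,
\[
\KL(W\|\nu)+s\int\rho_q(x-y)\,W(dy)=\KL(W\|W^*)-\ln(k_{q,s}*\nu)(x),
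\]
where $W^*(dy)=k_{q,s}(x-y)\nu(dy)/(k_{q,s}*\nu)(x)$.  The minimum is at
$W=W^*$.  Now average over the independent pair $(X,Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
Let $\dmin<D_0<D$.  For large $s$ we have
$\lenc(s)\le\rboth(D_0)+sD_0+\eta<sD$, so $\renc$ is finite somewhere below
$D$.  Being convex and nonincreasing, it has a supporting line at $D$ with
slope $-\sigma\le0$.  It is infinite below $\dmin$, so
\[
\renc(D)+\sigma D+t\dmin\le\lenc(\sigma+t)\le\rboth(D)+(\sigma+t)D+\eta.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hires}]
Let $p$ be the density of $X$.  Write $h=h(X)$, $H=H(\fl X)$ and
$w(x)=\Pr[\fl X=\fl x]$, so that $E\ln w(X)=-H$.  Let $v$ be the density of
$\fl X+U$, where $U$ is independent of $X$ and uniform on $[-1,2)^m$.  Then
$v(x-z)\ge3^{-m}w(x)$ for $z\in B$, and therefore
\begin{equation}
\label{eq:floor}
(f*v)(x)\ge3^{-m}w(x)\int_Bf\qquad\text{for every }f\ge0.
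\end{equation}
Jensen's inequality, applied to $\phi(X)/p(X)$, gives
\begin{equation}
\label{eq:jensen}
E\ln\phi(X)\le-h\qquad\text{whenever }\phi\ge0\text{ and }\int\phi\le1.
\end{equation}

Fix $0<\epsilon<1/2$ and put $r=(1-2\epsilon)p+\epsilon v$.  Given $s$ and any
family $(\nu_q)$, we use the single codebook distribution
\[
\nu(dy)=r(y)\,dy+\epsilon\,E[\nu_Q(dy)].
\]
Abbreviate $k=k_{q,s}$ and $g=g_{q,s}$.  By \eqref{eq:floor}, $F_{q,s}(\nu)$
is finite.  The loss at $q$ is
\[
T(q)=F_{q,s}(\nu)-F_{q,s}(\nu_q)=E\ln(k*\nu_q)(X)-E\ln(k*\nu)(X).
\]
We bound it in two ways, neither of which depends on $(\nu_q)$.

\medskip\noindent\emph{Step 1: the loss is eventually small for each $q$.}
If $\rho_q$ is constant then $T(q)=0$, and we set $\Delta_s(q)=0$.  Otherwise
set $\Delta_s(q)=\infty$ when $g$ does not exist.  When it exists, we may
replace $k$ by $g$ in $T(q)$.  Since $g*\nu_q$ is a probability density,
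\eqref{eq:jensen} gives
\[
T(q)\le\Delta_s(q):=E\ln^+\frac{p(X)}{(g*r)(X)}.
\]
As $s\to\infty$,
\[
\|g*r-r\|_1\le\int g(z)\,\|r(\cdot-z)-r\|_1\,dz\to0,
\]
because translation is continuous in $L^1$ and $\rho_q$ is concentrating.
Hence $(g*r)(X)\to r(X)$ in probability, and $r(X)\ge(1-2\epsilon)p(X)>0$
almost surely.  Once $\int_Bg\ge1/2$, \eqref{eq:floor} bounds the variable
inside $\Delta_s(q)$ by $\ln^+[2\cdot3^mp(X)/(\epsilon w(X))]$.  This is
integrable because $h$ and $H$ are finite.  By dominated convergence,
\begin{equation}
\label{eq:limit}
\lim_{s\to\infty}\Delta_s(q)\le\ln\frac1{1-2\epsilon}\qquad\text{for each }q.
\end{equation}

\noindent\emph{Step 2: the loss has an integrable bound $C(q)$ that does not
depend on $s$.}  In case (a), $\nu\ge\epsilon\Pr[Q=q]\,\nu_q$, so
\[
T(q)\le C(q):=-\ln(\epsilon\Pr[Q=q]).
\]
In case (b), take $s$ large and put $b=\int_Bk$.  The integral of $k*\nu_q$
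over any unit cube is at most $e^{c(q)}b$.  Summing over the cubes on which
$w$ is constant shows that $\phi=w\cdot(k*\nu_q)/(e^{c(q)}b)$ has integral at
most one.  So \eqref{eq:jensen} and \eqref{eq:floor} give, respectively,
\[
E\ln(k*\nu_q)(X)\le c(q)+\ln b+H-h,\qquad
E\ln(k*\nu)(X)\ge\ln(\epsilon3^{-m}b)-H.
\]
Subtracting, $T(q)\le C(q):=c(q)+\ln(3^m/\epsilon)+2H-h$.

\medskip
By Proposition~\ref{prop:dual} and the two steps, for all large $s$,
\[
\lenc(s)\le\lboth(s)+E\min\{\Delta_s(Q),C(Q)\}.
\]
By \eqref{eq:limit} and dominated convergence, the last term is eventually at
most $\eta=\epsilon-\ln(1-2\epsilon)$.  Proposition~\ref{prop:slope} then
gives $\limsup_{D\downarrow\dmin}[\renc(D)-\rboth(D)]\le\eta$.  Let
$\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
We check the hypotheses of Theorem~\ref{th:hires}.  Recall that
$H(\fl X)\le-E\ln\theta_{\fl X}$ for any probability vector $(\theta_j)$ on
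$\mathbb Z^m$.

(i) The mean of $\rho_q$ under $g_{q,s}$ is positive and nonincreasing in $s$,
and by (L2) it takes arbitrarily small values.  So it tends to $0$ as
$s\to\infty$, and (L2) says that $\rho_q$ is concentrating.

It remains to bound $H(\fl X)$.  Fix one $q$, and take $D$ so small that
$E[\delta(X+Z_D)]<\infty$ and $\Pr[Z_D\in B]>0$.  Let $Z$ be $Z_D$ conditioned
on $B$.  Its density is bounded by some $K$, and $E[\delta(X+Z)]<\infty$.
Choose a probability density $u=ae^{-\lambda\delta}$ and put
$\theta_j=3^{-m}\int_{j+[-1,2)^m}u$.  These numbers sum to one, and
\[
3^mK\theta_{\fl x}\ge E[u(x+Z)]\ge a\exp\{-\lambda E[\delta(x+Z)]\}.
\]
Taking logarithms and averaging over $X$ gives $H(\fl X)<\infty$.

(ii) Argue as in (i), and note that (b) holds with $c=\ln2$.

(iii) If $\beta_q\gamma_q=0$ then $\rho_q$ is constant.  If this is so for
every $q$, both rates are zero above $\dmin$.  For any other $q$, the density
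$g_{q,s}$ is a fixed density scaled by $(s\beta_q)^{-1/\gamma_q}$, so $\rho_q$
is concentrating.  Moreover $X$ then has a moment of positive order, so
$\theta_j\propto(1+\|j\|)^{-m-1}$ shows that $H(\fl X)<\infty$.  Finally, let
$B'\subset B$ be a ball of the norm centered at $0$.  Outside $B'$, the
function $k_{q,s}$ is at most its average over $B'$.  So (b) holds with
$e^c=1+\mathrm{vol}(B)/\mathrm{vol}(B')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Write $P_q=\Pr[Q=q]$, discarding values with $P_q=0$.  Let
$S_q=\{z:3q\le|z|\le3q+1\}$ and
\[
\rho_q(z)=\min\bigl\{z^2/P_q^2,\ \ 2^{-q}+\mathrm{dist}(z,S_q)^2/P_q^2\bigr\}.
\]
This equals $z^2/P_q^2$ near $0$, and away from $0$ it is at least a positive
multiple of $1+z^2$.  Hence the second moment of $g_{q,s}$ tends to $0$ as
$s\to\infty$, and the mean of $\rho_q$ decreases continuously and strictly
from $\infty$ to $0$ as $s$ runs over $(0,\infty)$.  So (L1)--(L3) hold, with
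$\delta(x)=x^2$.

Given $D>0$, choose $N$ with $2^{-N}\le D$.  An informed decoder can output
$-3q$ when $q>N$, at zero rate and distortion at most $D$.  For $q\le N$, one
sufficiently fine finite quantizer achieves distortion $D$.  Thus
$\rboth(D)<\infty$.

For the encoder-only rate, note that the sets
$J_q=[-3q-1,-3q+1]\cup[3q,3q+2]$ are disjoint.  If $y\notin J_q$ then
$X-y\notin S_q$, and so
\[
E[k_{q,1}(X-y)]\le\int_{\mathbb R\setminus S_q}k_{q,1}
\le3\sqrt\pi\,P_q\le6P_q.
\]
For any $\nu$, Jensen's inequality now gives $F_{q,1}(\nu)\ge-\ln\theta_q$,
where $\theta_q=\nu(J_q)+6P_q$.  Since $\sum_q\theta_q\le7$, we get
$E[F_{Q,1}(\nu)]\ge H(Q)-\ln7=\infty$.  By Proposition~\ref{prop:dual},
$\lenc(1)=\infty$, so $\renc(D)=\infty$ for every $D$.
\end{proof}

\end{document}
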